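\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\R{{\mathbf R}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\cK{\mathcal{K}}
\def\fb{\mathfrak{b}}
\def\wX{\widetilde{X}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Contact loci beyond complete intersections]{Contact loci and singularities\\ beyond complete intersections}
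\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B05, 14E18, 14M12, 13D02}

\begin{abstract}
Given a closed subscheme $Z$ of a smooth complex variety $X$, we attach to an arc in $X$ the sum of the exponents of the Tor modules of $\cO_Z$ along that arc. We show that if this number is at most the codimension on every cylinder of arcs, then $Z$ has Du Bois singularities, and that a strict bound gives rational singularities. No hypothesis on $Z$ is needed. The converse, known for local complete intersections, also holds for Cohen--Macaulay schemes of codimension two and for Gorenstein schemes of codimension three, and a weaker converse holds for every $Z$. For matrices of any format and minors of any size, we prove that a degeneracy locus of the expected codimension has Du Bois or rational singularities if and only if its incidence correspondence is a local complete intersection with the same property.
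\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex variety and let $Z\subsetneq X$ be a nonempty closed subscheme. If $Z$ is a local complete intersection of codimension $c$, a theorem of Musta\c{t}\u{a} \cite{Mus} decides whether $Z$ has rational singularities by comparing the codimension of a cylinder of arcs in $X$ with $c$ times its order of contact with $Z$. Bath and Musta\c{t}\u{a} \cite{BM} used this criterion to compare a determinantal hypersurface with its incidence correspondence. For rectangular matrices, or for smaller minors, the degeneracy locus is in general not a complete intersection and the criterion does not apply. In this paper we give criteria of the same kind for arbitrary subschemes, and we carry out the comparison for all degeneracy loci.

If $\gamma\colon{\rm Spec}\,\C[\![t]\!]\to X$ is an arc that is not contained in $Z$, then the modules $\Tor_i^{\cO_X}(\cO_Z,\C[\![t]\!])$ have finite length. Let $\tau_i(\gamma)$ be the smallest $m\geq 0$ such that $t^m$ annihilates the $i$-th one, and put
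$$\tau_Z(\gamma)=\sum_{i\geq 0}\tau_i(\gamma).$$
Thus $\tau_0(\gamma)$ is the order of contact $\ord_Z(\gamma)$. For a local complete intersection of codimension $c$, the Koszul complex gives $\tau_Z=c\cdot\ord_Z$.

For an irreducible cylinder $C$ of arcs and a function $\theta$ such as $\tau_Z$, we write $\theta(C)$ for the value at a general arc of $C$. The \emph{center} of $C$ is the closure of its image in $X$. We call $\theta$ \emph{admissible} if
$$\codim(C)\geq\theta(C)\quad\text{for every}\ C.$$
We call it \emph{strictly admissible} if, in addition, the inequality is strict whenever the center of $C$ lies in $Z$ and is not an irreducible component of $Z$.

\begin{thm}\label{thm_suff}
For every closed subscheme $Z\subsetneq X$, the following hold:
\begin{enumerate}
\item[i)] If $\tau_Z$ is admissible, then $Z$ is reduced and has Du Bois singularities.
\item[ii)] If $\tau_Z$ is strictly admissible, then $Z$ has rational singularities.
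\end{enumerate}
\end{thm}

In ii), normality and the Cohen--Macaulay property are part of the conclusion. The criterion is exact for the three classes of schemes covered by the classical structure theorems for free resolutions.

\begin{thm}\label{thm_iff}
Suppose that $Z$ is a local complete intersection, or Cohen--Macaulay of pure codimension $2$, or Gorenstein of pure codimension $3$. Then $Z$ has Du Bois singularities if and only if $\tau_Z$ is admissible, and it has rational singularities if and only if $\tau_Z$ is strictly admissible.
\end{thm}

In terms of a free resolution of $\cO_Z$, the function $\tau_Z$ is the sum of the largest elementary divisors of the differentials along the arc. Using the smallest ones instead, we get a necessary condition for every $Z$.

\begin{thm}\label{thm_nec}
Let $0\to F_\ell\xrightarrow{d_\ell}\cdots\xrightarrow{d_1}F_0=\cO_X$ be a free resolution of $\cO_Z$ that is minimal at a point $x\in Z$, with $F_\ell\neq0$, and let $\fb_j$ be the ideal generated by the entries of $d_j$. If $Z$ has Du Bois singularities, then the pair $(X,\fb_1\cdots\fb_\ell)$ is log canonical near $x$; equivalently, $\sum_j\ord_{\fb_j}$ is admissible there. If $Z$ has rational singularities, then this function is strictly admissible near $x$.
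\end{thm}

For a local complete intersection the functions in Theorems~\ref{thm_suff} and \ref{thm_nec} coincide, and we recover the criterion of \cite{Mus} and its Du Bois counterpart. In general they differ, and we do not obtain a necessary and sufficient condition for arbitrary $Z$: the converse of Theorem~\ref{thm_suff} fails for a Gorenstein variety of codimension $6$ (see Example~\ref{eg_fail}).

For degeneracy loci we have a complete answer. Let $A$ be an $s\times r$ matrix of regular functions on $X$, with $s\geq r$, and fix $1\leq k\leq r$. Let $Z_A$ be defined by the minors of size $r-k+1$, and assume that $\emptyset\neq Z_A\neq X$. Its expected codimension is $c=k(s-r+k)$. The \emph{incidence correspondence}
$$W_A\subseteq Y=X\times{\rm Gr}(k,r)$$
parametrizes the pairs $(x,U)$ with $U\subseteq\ker A(x)$, and is locally defined by $ks$ equations. If the Smith normal form of $A$ along an arc has diagonal entries $t^{\lambda_1},t^{\lambda_2},\ldots$, with $\lambda_1\leq\lambda_2\leq\cdots$, we put
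$$\theta_A=k(\lambda_1+\cdots+\lambda_{r-k})+c\,\lambda_{r-k+1}.$$

\begin{thm}\label{thm_det}
With the above notation, the following are equivalent:
\begin{enumerate}
\item[a)] $Z_A$ has pure codimension $c$ and Du Bois singularities.
\item[b)] $\lct(Y,W_A)=ks$.
\item[c)] $\theta_A$ is admissible.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item[a$'$)] $Z_A$ has pure codimension $c$ and rational singularities.
\item[b$'$)] $W_A$ is a local complete intersection of pure codimension $ks$, with rational singularities.
\item[c$'$)] $\theta_A$ is strictly admissible.
\end{enumerate}
\end{thm}

The case $k=1$ and $r=s$ is the main result of \cite{BM}. For $k=1$ and $s>r$, that paper gives inequalities between $\lct(X,Z_A)$ and $\lct(Y,W_A)$ and observes that one of them is not optimal. Theorem~\ref{thm_det} identifies the property of $Z_A$ that corresponds to $\lct(Y,W_A)$ being maximal. It also has the following consequence, which extends to every dimension Tjurina's theorem \cite{Tju} that the incidence correspondence of a rational triple point has only rational double points.

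\begin{cor}\label{cor_can}
If $s>r$ and $Z_A$ has pure codimension $c$ and rational singularities, then $W_A\to Z_A$ is its canonical model. In particular, if $Z\subset X$ has codimension $2$ and rational singularities, then its canonical model is ${\rm Proj}\,{\rm Sym}(\omega_Z)$ and is a local complete intersection.
\end{cor}

There is an earlier characterization of rational and Du Bois singularities for normal Cohen--Macaulay varieties, due to de Fernex and Docampo \cite{dFD}. It uses Jacobian discrepancies of divisors over $Z$, corrected by an ideal that measures the failure to be a complete intersection. The conditions above involve only the smooth variety $X$ and linear algebra over $\C[\![t]\!]$. The use of the Smith normal form along arcs goes back to Docampo \cite{Doc}, and the implication b$'$)$\Rightarrow$a$'$) is essentially Kempf's method \cite{Kem}.

To prove Theorem~\ref{thm_suff}, we pull back a free resolution to a log resolution and kill its homology sheaves one at a time. The total cost is the divisor determined by $\tau_Z$, and admissibility says that the relative canonical divisor pays for it. This produces a splitting to which the criteria of Kov\'acs \cite{Kov1,Kov2} apply. The idea of proving that a map vanishes in the derived category of a blow-up comes from proofs of the Brian\c{c}on--Skoda theorem, see \cite{LT} and especially \cite{MMRS}. Theorem~\ref{thm_nec} is a dual argument with complexes of multiplier ideals, in the manner of Skoda's theorem \cite[Section~9.6]{Laz}. For the exact converses we deform the matrix to a generic one, apply inversion of adjunction to the total space, and test the result on an explicit valuation.

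Section~\ref{sec_review} collects the facts we use about arcs and singularities. Theorems~\ref{thm_suff} and \ref{thm_nec} are proved in Section~\ref{sec_general}. The remaining results are proved in Section~\ref{sec_det}, which also contains a version in positive characteristic. In Section~\ref{sec_conf} we apply Theorem~\ref{thm_det} to rectangular analogues of configuration hypersurfaces.

\section{Arcs, discrepancies, and splittings}\label{sec_review}

A \emph{cylinder} will mean the inverse image in the arc space $X_\infty$ of an irreducible locally closed subset of a jet scheme $X_m$. Its codimension is that of the subset. An \emph{order function supported on $Z$} is a function that is, locally on $X$, an integral linear combination of the functions $\ord_{\mathfrak a}$, for ideals $\mathfrak a$ with $V(\mathfrak a)\subseteq Z$ as sets. Such a function $\theta$ can be evaluated on cylinders and on prime divisors $E$ over $X$. We write $a(E)=\ord_E(K_{\wX/X})+1$ for the log discrepancy of a divisor $E$ that lies on the smooth model $\wX$.

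By \cite[Section~2]{ELM}, if a cylinder $C$ does not dominate $X$, then $\ord_C=q\cdot\ord_E$ for some divisor $E$ and some $q\geq1$, and $\codim(C)\geq q\cdot a(E)$. Moreover, every $E$ arises from a cylinder with $q=1$ and $\codim(C)=a(E)$. This gives the following translation.

\begin{prop}\label{prop_ELM}
An order function $\theta$ supported on $Z$ is admissible if and only if $a(E)\geq\theta(E)$ for every divisor $E$ over $X$. It is strictly admissible if and only if, in addition, the inequality is strict whenever the center of $E$ lies in $Z$ and is not an irreducible component of $Z$.
\end{prop}

Recall that a reduced scheme $Z$ has Du Bois singularities if $\cO_Z\to\underline{\Omega}^0_Z$ is a quasi-isomorphism. Simple normal crossing divisors and varieties with rational singularities have this property. If $\pi\colon\wX\to X$ is a log resolution of $(X,Z)$ that is an isomorphism over $X\smallsetminus Z$, and $D=\pi^{-1}(Z)_{\rm red}$, then by \cite[Theorem~4.6]{Sch}
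\begin{equation}\label{eq_Schwede}
\underline{\Omega}^0_Z\simeq\R\pi_*\cO_D.
\end{equation}

We use the splitting criteria of \cite{Kov1,Kov2} in a form that only requires an $\cO_X$-linear splitting.

\begin{lem}\label{lem_split}
Let $Z\subseteq X$ be reduced and let $\varphi\colon V\to Z$ be proper. Suppose that $\cO_Z\to\R\varphi_*\cO_V$ has a left inverse in the derived category of $X$.
\begin{enumerate}
\item[i)] If $V$ has Du Bois singularities, then so does $Z$.
\item[ii)] If $V$ has rational singularities and each component of $V$ dominates a component of $Z$, then $Z$ has rational singularities.
\end{enumerate}
\end{lem}

\begin{proof}
In i), the given map factors through $\underline{\Omega}^0_Z$. Hence the Grothendieck dual of $\cO_Z\to\underline{\Omega}^0_Z$ is surjective on cohomology sheaves. It is always injective on them by \cite[Theorem~3.3]{KS1}, so it is a quasi-isomorphism.

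In ii), let $\rho\colon\widetilde Z=\bigsqcup_i\widetilde Z_i\to Z$ be a resolution. After replacing $V$ by a suitable resolution, we may assume that $\varphi$ factors through $\rho$. By duality and Grauert--Riemenschneider vanishing, the map $\bigoplus_i\rho_*\omega_{\widetilde Z_i}[\dim\widetilde Z_i]\to\omega_Z^\bullet$ is surjective on cohomology sheaves. It is also injective, since it is an isomorphism at the generic points of $Z$ and $\rho_*\omega_{\widetilde Z_i}$ is torsion-free on the $i$-th component. Dualizing again gives $\cO_Z\simeq\R\rho_*\cO_{\widetilde Z}$.
\end{proof}

We also need the inversion of adjunction theorem of Kov\'acs and Schwede \cite{KS2}: if a Cartier divisor $H$ on a variety $\cZ$ has Du Bois singularities and $\cZ\smallsetminus H$ has rational singularities, then $\cZ$ has rational singularities. Here is its consequence for top-degree forms.

\begin{lem}\label{lem_inv}
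Let $\cZ$ be an irreducible Cohen--Macaulay variety and let $w$ be a nonzero regular function on $\cZ$. Suppose that $H=V(w)$ has Du Bois singularities and $\cZ\smallsetminus H$ has rational singularities. If $\eta\in H^0(\cZ,\omega_{\cZ})$ and $E$ is a divisor over $\cZ$, then
$$\ord_E(\eta)+1\geq\ord_E(w).$$
If $H$ has rational singularities and $E$ is not a component of $H$, then the inequality is strict.
\end{lem}

\begin{proof}
For $q\geq1$, let $\cZ_q\subset\cZ\times\A^1$ be defined by $u^q=w$. The divisor $V(u)$ is isomorphic to $H$ and its complement is \'etale over $\cZ\smallsetminus H$, so $\cZ_q$ has rational singularities. By adjunction, $\eta/u^{q-1}$ is a section of $\omega_{\cZ_q}$, hence it is regular on every resolution. Let $E'$ be a divisor over $\cZ_q$ lying above $E$, with ramification index $e$. Then
$$0<\ord_{E'}(\eta/u^{q-1})+1=e\big(\ord_E(\eta)+1-(1-\tfrac1q)\ord_E(w)\big).$$
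The first assertion follows by letting $q\to\infty$.

For the second one, choose a resolution $\rho\colon\widetilde\cZ\to\cZ$ on which $E$ appears and the strict transform $\widetilde H$ of $H$ is smooth. By Grauert--Riemenschneider vanishing, $\rho_*\omega_{\widetilde\cZ}(\widetilde H)$ is an extension of $\rho_*\omega_{\widetilde H}=\omega_H$ by $\rho_*\omega_{\widetilde\cZ}=\omega_\cZ$. It is therefore equal to $\omega_\cZ(H)$, and so $\eta/w$ has no pole along $E$.
\end{proof}

\section{The criteria for arbitrary subschemes}\label{sec_general}

The statements are local, so we assume that $X$ is affine and that $\cO_Z$ has a free resolution
$$F\colon\quad 0\to F_\ell\xrightarrow{d_\ell}\cdots\xrightarrow{d_1}F_0=\cO_X,$$
with all $d_j$ nonzero. Let $r_j$ be the rank of $d_j$, and let $I_m(d_j)$ be the ideal of its $m$-minors. The complex $F$ is split exact on $X\smallsetminus Z$, so $I_m(d_j)$ is trivial there for $m\leq r_j$. After pulling back by an arc not contained in $Z$, the homology of $F$ in degree $j-1$ is the torsion submodule of $\coker(d_j)$. Its exponent is the largest elementary divisor of $d_j$. Therefore
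\begin{equation}\label{eq_tau}
\tau_Z=\sum_{j=1}^{\ell}\big(\ord_{I_{r_j}(d_j)}-\ord_{I_{r_j-1}(d_j)}\big),
\end{equation}
which shows that $\tau_Z$ is an order function supported on $Z$.

Let $\pi\colon\wX\to X$ be a log resolution of all the ideals $I_m(d_j)$ with $m\leq r_j$, which is an isomorphism over $X\smallsetminus Z$. We put $K=K_{\wX/X}$ and $D=\pi^{-1}(Z)_{\rm red}$. Let $\Lambda_j$ be the divisor of $I_{r_j}(d_j)$ minus the divisor of $I_{r_j-1}(d_j)$, and let $\Lambda=\sum_j\Lambda_j$. These divisors are effective and supported on $D$. By (\ref{eq_tau}), the coefficient of a prime divisor $E$ in $\Lambda$ is $\tau_Z(E)$.

\begin{lem}\label{lem_null}
The composition $\cO_{\wX}(-\Lambda)\to\cO_{\wX}\to\pi^*F$ is zero in the derived category of $\wX$.
\end{lem}

\begin{proof}
Let $\mathcal H_j$ be the $j$-th homology sheaf of $\pi^*F$. We have $\mathcal H_j=0$ for $j\geq\ell$, since $d_\ell$ is generically injective.

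We claim that $\cO_{\wX}(-\Lambda_j)$ annihilates $\mathcal H_{j-1}$. Near a point of $\wX$, choose an $r_j\times r_j$ submatrix $B$ of $d_j$ whose determinant generates $I_{r_j}(d_j)\cO_{\wX}$. By Cramer's rule, $B^{-1}$ has entries in $\cO_{\wX}(\Lambda_j)$. A cycle $z\in\pi^*F_{j-1}$ is generically a combination of the columns of $d_j$ that meet $B$. The coefficients are obtained by applying $B^{-1}$ to the corresponding entries of $z$, so they lie in $\cO_{\wX}(\Lambda_j)$. This proves the claim.

Let $P_j\to\pi^*F$ be the truncation that has the same homology in degrees $\geq j$ and no homology in lower degrees. We have exact triangles $P_{j+1}\to P_j\to\mathcal H_j[j]$. Put $\Gamma_j=\Lambda_1+\cdots+\Lambda_j$. We show by induction that $\cO_{\wX}(-\Gamma_j)\to\pi^*F$ factors through $P_j$, the case $j=0$ being clear. Given a factorization through $P_j$, its composition with $P_j\to\mathcal H_j[j]$ is a class in $H^j\big(\wX,\mathcal H_j(\Gamma_j)\big)$. The map of sheaves $\mathcal H_j(\Gamma_j)\to\mathcal H_j(\Gamma_{j+1})$ is zero by the claim. Hence the restriction of the factorization to $\cO_{\wX}(-\Gamma_{j+1})$ lifts to $P_{j+1}$. Since $P_\ell=0$, the lemma follows.
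\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_suff}]
Suppose that $\Delta\leq D$ is a reduced divisor such that
\begin{equation}\label{eq_key}
\Lambda\leq K+\Delta.
\end{equation}
Consider the natural map $\cO_{\wX}\to\pi^*F\otimes\cO_{\wX}(K)$. Its restriction to $\cO_{\wX}(-\Delta)$ factors through $\cO_{\wX}(K-\Lambda)$, so it is zero by Lemma~\ref{lem_null}. The map therefore factors through $\cO_\Delta$. Since $\R\pi_*\cO_{\wX}=\R\pi_*\cO_{\wX}(K)=\cO_X$, pushing forward shows that the quotient map $\cO_X\to\cO_Z$ factors as
$$\cO_X\to\R\pi_*\cO_\Delta\to\cO_Z.$$
The first arrow factors through $\cO_{Z_{\rm red}}$. It follows that $Z$ is reduced and that $\cO_Z\to\R\pi_*\cO_\Delta$ has a left inverse.

If $\tau_Z$ is admissible, then (\ref{eq_key}) holds for $\Delta=D$ by Proposition~\ref{prop_ELM}. We get i) from Lemma~\ref{lem_split}.

Suppose now that $\tau_Z$ is strictly admissible. By i), the scheme $Z$ is smooth at the generic point of each of its components $Z_i$. Let $c_i$ be the codimension of $Z_i$, and let $\Delta_i$ be the divisor obtained by blowing up its generic point. We choose $\pi$ such that the $\Delta_i$ appear on $\wX$ and are disjoint. Near the generic point of $Z_i$ we have $\tau_Z=c_i\ord_Z$. Computing on the blow-up, we see that $a(E)>c_i\ord_E(Z)$ for every divisor $E\neq\Delta_i$ with center $Z_i$. Together with strict admissibility, this gives $a(E)>\tau_Z(E)$ for every component $E$ of $D$ other than the $\Delta_i$. Both sides are integers, so (\ref{eq_key}) holds for the smooth divisor $\Delta=\sum_i\Delta_i$. We get ii) from Lemma~\ref{lem_split}.
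\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nec}]
We keep the above notation, with $F$ minimal at $x$. Write $\fb_j\cO_{\wX}=\cO_{\wX}(-B_j)$ and $G_j=B_1+\cdots+B_j$. Each $-G_j$ is $\pi$-nef, and the support of $B_1$ is $D$.

In the Du Bois case, put $\Delta=D$. In the rational case we may assume that $Z$ is irreducible, and we let $\Delta$ be the divisor obtained by blowing up its generic point. In both cases
\begin{equation}\label{eq_iso}
\cO_Z\to\R\pi_*\cO_\Delta\quad\text{is a quasi-isomorphism.}
\end{equation}
In the first case this follows from (\ref{eq_Schwede}). In the second one it holds because $\Delta$ is smooth and birational over $Z$ to the product of a resolution of $Z$ with a projective space.

We also have
\begin{equation}\label{eq_van}
R^i\pi_*\cO_{\wX}(K+\Delta-G_j)=0\quad\text{for}\quad i>0\ \text{and}\ j\geq1.
\end{equation}
In the first case $G_j-D=\lfloor G_j-\epsilon B_1\rfloor$ for small $\epsilon>0$, so this is local vanishing for multiplier ideals \cite[Section~9.4]{Laz}. In the second case, the restriction of $-G_j$ to $\Delta$ is nef and big over $Z$, since this holds for $-B_1$. We then apply relative Kawamata--Viehweg vanishing to the outer terms of
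$$0\to\omega_{\wX}(-G_j)\to\omega_{\wX}(\Delta-G_j)\to\omega_\Delta(-G_j)\to0.$$

Define a complex $F'$ on $\wX$, with the same differentials as $\pi^*F$, by
$$F'_0=\cO_{\wX}\quad\text{and}\quad F'_j=\pi^*F_j\otimes\cO_{\wX}(G_j-\Delta)\quad\text{for}\ j\geq1.$$
It contains $\pi^*F$, and $d_1(F_1')\subseteq\cO_{\wX}(-\Delta)$. We thus have morphisms of complexes $\pi^*F\to F'\to\cO_\Delta$. By (\ref{eq_iso}), the map $F\to\R\pi_*F'$ has a left inverse. By duality, the map
$$\R\pi_*\big((F')^\vee\otimes\cO_{\wX}(K)\big)\to F^\vee$$
has a right inverse. By (\ref{eq_van}), its source is the subcomplex of $F^\vee$ with terms $F_0^\vee$ and $\mathcal J_j\cdot F_j^\vee$, where $\mathcal J_j=\pi_*\cO_{\wX}(K+\Delta-G_j)\subseteq\cO_X$.

In particular, $\mathcal J_\ell\cdot F_\ell^\vee$ surjects onto $\coker(d_\ell^\vee)$. Since $d_\ell$ vanishes at $x$, Nakayama's lemma gives $\mathcal J_\ell=\cO_X$ near $x$. In other words, $G_\ell\leq K+\Delta$ over a neighborhood of $x$. For every divisor $E$ over this neighborhood, we get
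$$a(E)-\ord_E(\fb_1\cdots\fb_\ell)\geq a_{\wX}(E)-\ord_E(\Delta),$$
where $a_{\wX}$ is the log discrepancy with respect to $\wX$. The right-hand side is nonnegative since $\Delta$ has simple normal crossings. In the rational case $\Delta$ is smooth, so it is positive unless $E=\Delta$. We conclude by Proposition~\ref{prop_ELM}.
\end{proof}

\begin{eg}\label{eg_fail}
Let $Z_1\subset\A^6$ be the cone over a smooth del Pezzo surface of degree $5$. It has rational singularities and is defined by the $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix of linear forms. Along a general arc through the origin, its Tor modules are $\C[t]/(t^2)$, $\C^4$, and $\C[t]/(t^2)$.

The product $Z=Z_1\times Z_1\subset\A^{12}$ is Gorenstein of codimension $6$ and has rational singularities. By the K\"unneth formula, each of $\Tor_0,\ldots,\Tor_5$ has exponent $2$ along a general arc through the origin. The cylinder $C$ of all arcs through the origin thus satisfies $\tau_Z(C)=12=\codim(C)$, so $\tau_Z$ is not strictly admissible.
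\end{eg}

\section{Degeneracy loci}\label{sec_det}

We treat two generic situations together, and attach to each of them an integer $\kappa$.
\begin{enumerate}
\item[(G)] $M$ is the space of $s\times r$ matrices and $Z_0$ is the locus of rank $\leq r-k$. Here $c=k(s-r+k)$, and we put $\kappa=k$.
\item[(S)] $M$ is the space of skew-symmetric matrices of size $2h+1$ and $Z_0$ is the locus of rank $\leq 2h-2$. Here $c=3$, and we put $\kappa=1$.
\end{enumerate}
In both cases $Z_0$ is Cohen--Macaulay of codimension $c$ and has rational singularities. A resolution $W_0\to Z_0$ is obtained by choosing a subspace of the kernel, of dimension $k$ in case (G) and of dimension $3$ in case (S); see \cite{Kem} and \cite[Chapter~6]{Wey}. If $\mathcal Q$ is the universal quotient bundle on the Grassmannian, then $W_0$ is the total space of $(\mathcal Q^\vee)^{\oplus s}$, respectively of $\wedge^2\mathcal Q^\vee$.

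If $T$ is smooth and $T\to M$ is a morphism, then every component of the inverse image of $Z_0$ has codimension $\leq c$. When all components have codimension $c$, a free resolution of $\cO_{Z_0}$ of length $c$ pulls back to a resolution. In that case the inverse image is Cohen--Macaulay, and the formation of $\mathcal Ext^c(\cO_{Z_0},\cO_M)$ commutes with the pull-back \cite[Section~3]{BV}.

Write a matrix in $M$ in blocks as $\left(\begin{smallmatrix}\Phi_1&\Phi_2\\ \Phi_3&\Phi_4\end{smallmatrix}\right)$, with $\Phi_1$ square of size $r-k$, respectively $2h-2$. Where $\Phi_1$ is invertible, $Z_0$ is the graph $\Phi_4=\Phi_3\Phi_1^{-1}\Phi_2$. Consider the rational top-degree form
$$\xi_0=\frac{d\Phi_1\wedge d\Phi_2\wedge d\Phi_3}{\det(\Phi_1)^\kappa}$$
on $Z_0$. Here $d\Phi_i$ is the product of the differentials of the independent entries of $\Phi_i$. In case (S) we have $\Phi_3=-\Phi_2^T$, and the third block is omitted from such expressions.

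\begin{lem}\label{lem_form}
The form $\xi_0$ is a global section of $\omega_{Z_0}$.
\end{lem}

\begin{proof}
It is enough to show that $\xi_0$ is regular on $W_0$. The entries of $y=\Phi_1^{-1}\Phi_2$ are coordinates on a standard chart of the Grassmannian, whose complement is a Pl\"ucker hyperplane section $\Theta$. Over this chart, the entries of $\Phi_1$ and $\Phi_3$ are linear coordinates on the fibers of $W_0$.

In case (G), we have $\xi_0=\pm\, dy\wedge d\Phi_1\wedge d\Phi_3$. Along $\Theta$, the factor $dy$ has order $-r$ and the fiber volume form has order $s$. In case (S), we have $\xi_0=\pm{\rm Pf}(\Phi_1)^4\,dy\wedge d\Phi_1$, and the three factors have orders $4$, $-(2h+1)$, and $2h-3$ along $\Theta$. In both cases the total order is nonnegative.
\end{proof}

Let $A\colon X\to M$ be a morphism such that $Z=A^{-1}(Z_0)$ has pure codimension $c$. Let $E$ be a divisor over $X$ whose center lies in $Z$, with valuation ring $V$ and uniformizer $t$. We use the Smith normal form over $V$, or its skew-symmetric version with $2\times2$ blocks of orders $\mu_1\leq\cdots\leq\mu_h$. After a change of bases over $V$, we get
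\begin{equation}\label{eq_block}
A=\begin{pmatrix}A'&0\\0&A''\end{pmatrix},\quad\text{where}\quad t^m(A')^{-1}\ \text{and}\ t^{-m}A''\ \text{have entries in}\ V.
\end{equation}
Here $A'$ has the size of $\Phi_1$, and $m=\lambda_{r-k+1}$ in case (G), while $m=\mu_h$ in case (S).

\begin{prop}\label{prop_main}
If $Z$ has Du Bois singularities, then
$$a(E)\geq cm+\kappa\cdot\ord_E(\det A').$$
If $Z$ has rational singularities and the center of $E$ is not a component of $Z$, then the inequality is strict.
\end{prop}

\begin{proof}
We may assume that $X$ is affine and has a nowhere vanishing top-degree form $\sigma$. Let $N=\dim M$, and consider
$$\Phi\colon X\times\A^1\times M\to M,\qquad\Phi(x,w,B)=A(x)+wB.$$
Put $\cZ=\Phi^{-1}(Z_0)$ and $H=\cZ\cap V(w)$. We have
$$H=Z\times M\quad\text{and}\quad\cZ\smallsetminus H\simeq X\times\C^*\times Z_0.$$
It follows that $\cZ$ has pure codimension $c$ and has no component inside $H$. Hence it is an irreducible Cohen--Macaulay variety, and Lemma~\ref{lem_inv} applies to it.

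Since $\mathcal Ext^c$ commutes with pull-back by $\Phi$, every $\xi\in H^0(Z_0,\omega_{Z_0})$ determines a section of $\omega_\cZ$. On $\cZ\smallsetminus H$ we have $\sigma\wedge dw\wedge dB=w^{-N}\sigma\wedge dw\wedge d\Phi$, so this section is
$$\eta_\xi=w^{-N}\,\sigma\wedge dw\wedge\Phi^*\xi.$$

We now define a divisor over $\cZ$. Write $B$ in the bases of (\ref{eq_block}), with blocks $B_1,\ldots,B_4$, and put $w=t^mu$. At the generic point of $\cZ$ we have
\begin{equation}\label{eq_Schur}
B_4=-w^{-1}A''+wB_3(A'+wB_1)^{-1}B_2.
\end{equation}
Thus the function field of $\cZ$ is purely transcendental over $\C(X)$, generated by $u$ and the $N-c$ independent entries of $B_1,B_2,B_3$. Let $\widetilde E$ be the divisor whose valuation is the Gauss extension of $\ord_E$ with respect to these variables.

The polynomial $\det\big(1+w(A')^{-1}B_1\big)$ has coefficients in $V$ and constant term $1$, so it is a unit at $\widetilde E$. This has two consequences. First,
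$$\ord_{\widetilde E}\det(A'+wB_1)=\ord_E\det(A').$$
Second, $w(A'+wB_1)^{-1}$ is regular at $\widetilde E$, and so is $B_4$ by (\ref{eq_Schur}). Hence $\widetilde E$ has a center on $\cZ$. Its image in $X$ is dense in the center of $E$. In particular, $\widetilde E$ can be a component of $H$ only if the center of $E$ is a component of $Z$.

The space $H^0(Z_0,\omega_{Z_0})$ is a rational representation of the group of changes of bases. By Lemma~\ref{lem_form}, the form $\xi_0$ taken in the bases of (\ref{eq_block}) is therefore, as a relative form over $V$, a $V$-linear combination of elements of this space. Consequently, the form
$$\eta=\frac{\sigma\wedge dw\wedge dB_1\wedge dB_2\wedge dB_3}{w^c\det(A'+wB_1)^\kappa}$$
is a $V$-linear combination of the $\eta_\xi$. It thus satisfies the inequality in Lemma~\ref{lem_inv} along $\widetilde E$, and the strict one under the additional hypotheses. Finally, $\sigma\wedge dw=t^m\sigma\wedge du$ and $\ord_E(\sigma)=a(E)-1$, so
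$$\ord_{\widetilde E}(\eta)+1-\ord_{\widetilde E}(w)=a(E)-cm-\kappa\cdot\ord_E(\det A').$$
This gives both assertions.
\end{proof}

We return to the setting of Theorem~\ref{thm_det}. Let $f\colon Y\to X$ be the projection, and let $\cK$ be the Koszul complex of the section of a rank $ks$ bundle that defines $W_A$. For the generic matrix we have $\R f_*\cK\simeq\cO_{Z_0}$. Since $f$ is flat, base change gives
\begin{equation}\label{eq_push}
\R f_*\cK\simeq\cO_{Z_A}\quad\text{whenever $Z_A$ has pure codimension $c$.}
\end{equation}

We also note that $W_A\to Z_A$ is an isomorphism over the smooth locus of $Z_A$. Indeed, it is an isomorphism where the kernel of $A$ has dimension exactly $k$. At a point with a larger kernel, the minors defining $Z_A$ vanish to order at least $2$.

\begin{proof}[Proof of Theorem~\ref{thm_det}]
The implications a)$\Rightarrow$c) and a$'$)$\Rightarrow$c$'$) follow from Propositions~\ref{prop_main} and \ref{prop_ELM}.

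Suppose that b) holds. The log canonical threshold is at most the codimension of any component, so $W_A$ is a local complete intersection of pure codimension $ks$. Hence $\tau_{W_A}=ks\cdot\ord_{W_A}$ is admissible, and $W_A$ has Du Bois singularities by Theorem~\ref{thm_suff}. Since $\dim W_A=\dim X-c$ and $W_A$ surjects onto $Z_A$, the latter has pure codimension $c$. Now (\ref{eq_push}) reads $\R f_*\cO_{W_A}\simeq\cO_{Z_A}$. Thus $Z_A$ is reduced, and Lemma~\ref{lem_split} gives a).

The same argument proves b$'$)$\Rightarrow$a$'$). Indeed, $W_A$ is then normal and $f_*\cO_{W_A}=\cO_{Z_A}$, so each component of $W_A$ dominates a component of $Z_A$.

Suppose that c) holds, and let $C'\subseteq Y_\infty$ be a cylinder with $m=\ord_{C'}(W_A)\geq1$. After shrinking $C'$, we may assume that it maps onto a cylinder $C\subseteq X_\infty$ on which $\lambda_1,\ldots,\lambda_{r-k+1}$ are constant and finite. We estimate the fiber over $\gamma\in C$, following the computation in \cite{BM} for $k=1$.

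Choose bases in which $\gamma^*A$ is diagonal, and let $b$ be the number of $j$ with $\lambda_j<m$. If an arc in the Grassmannian is annihilated by $\gamma^*A$ modulo $t^m$, then at $t=0$ it lies in the span of the last $r-b$ basis vectors. Hence $b\leq r-k$, that is, $m\leq\lambda_{r-k+1}$. Moreover, the arc lies in a standard chart given by $k$ of these $r-b$ coordinates. In such a chart, the condition is that for every $j\leq b$, the $k$ coordinates in the $j$-th row vanish to order $m-\lambda_j$. We conclude that
$$\codim(C')\geq\codim(C)+k\sum_{j\leq b}(m-\lambda_j)\geq\codim(C)+k\sum_{j\leq r-k}(m-\lambda_j).$$
Since $ks-k(r-k)=c$, this can be rewritten as
\begin{equation}\label{eq_fiber}
\codim(C')-ksm\geq\big(\codim(C)-\theta_A(C)\big)+c(\lambda_{r-k+1}-m)\geq0.
\end{equation}
Hence $\lct(Y,W_A)\geq ks$, and b) follows.

Finally, suppose that c$'$) holds. By what we have proved, $W_A$ is a local complete intersection of pure codimension $ks$ and $Z_A$ is reduced. In particular, $W_A\to Z_A$ is an isomorphism over the generic points of $Z_A$. If the center of $C'$ lies in $W_A$ and is not a component of $W_A$, then the center of $C$ is not a component of $Z_A$. In that case the last inequality in (\ref{eq_fiber}) is strict. Thus $\tau_{W_A}$ is strictly admissible, and Theorem~\ref{thm_suff} gives b$'$).
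\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_iff}]
By Theorem~\ref{thm_suff}, only the ``only if'' assertions need a proof, and they are local on $X$. For a local complete intersection they follow from Theorem~\ref{thm_nec}, applied to the Koszul complex.

If $Z$ is Cohen--Macaulay of codimension $2$, then by the Hilbert--Burch theorem $\cO_Z$ has a resolution
$$0\to\cO_X^r\xrightarrow{A}\cO_X^{r+1}\to\cO_X,$$
where the last map is given by the maximal minors of $A$. By (\ref{eq_tau}), we have $\tau_Z=(\lambda_1+\cdots+\lambda_r)+\lambda_r$. This is $\theta_A$ for $k=1$, and Theorem~\ref{thm_det} applies.

If $Z$ is Gorenstein of codimension $3$, then by \cite{BE} we have a resolution
$$0\to\cO_X\to\cO_X^{2h+1}\xrightarrow{A}\cO_X^{2h+1}\to\cO_X,$$
where $A$ is skew-symmetric and the outer maps are given by its Pfaffians of size $2h$. The largest elementary divisors of the three maps are $\sum_i\mu_i$, $\mu_h$, and $\sum_i\mu_i$. Hence
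$$\tau_Z=3\mu_h+2(\mu_1+\cdots+\mu_{h-1}).$$
This is the bound in Proposition~\ref{prop_main} in case (S), and we conclude by Proposition~\ref{prop_ELM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_can}]
By Theorem~\ref{thm_det}, the scheme $W_A$ is Gorenstein with rational singularities, hence it has canonical singularities. We saw in the proof that it is birational to $Z_A$. By adjunction, $\omega_{W_A}$ is locally over $X$ the $(s-r)$-th power of the Pl\"ucker line bundle, so it is relatively ample. This proves the first assertion. In codimension $2$ we apply it to a Hilbert--Burch matrix, for which $W_A={\rm Proj}\,{\rm Sym}(\coker A^T)$ and $\coker A^T\simeq\omega_Z$ locally.
\end{proof}

One direction of Theorem~\ref{thm_det} survives in positive characteristic. The $F$-regularity of configuration incidence varieties is proved in \cite{BDSW} by an argument that is specific to matroids. The following statement applies to every matrix.

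\begin{prop}\label{prop_charp}
Let $X$ be smooth over an algebraically closed field of characteristic $p>0$, and suppose that $Z_A$ has pure codimension $c$. If $Z_A$ is $F$-injective, then $W_A$ is an $F$-pure local complete intersection of pure codimension $ks$. If $Z_A$ is $F$-rational, then $W_A$ is strongly $F$-regular.
\end{prop}

\begin{proof}
We may assume that $X$ is affine and $\omega_X$ is trivial. The isomorphism (\ref{eq_push}) and the Cohen--Macaulay property of $Z_A$ hold in any characteristic \cite[Chapter~6]{Wey}. The top cohomology sheaf $\mathcal N$ of $\cK^\vee\otimes\omega_Y$ is a line bundle on $W_A$. Dualizing (\ref{eq_push}), we get a map $\alpha\colon\omega_{Z_A}\to f_*\mathcal N$. The top term of $\cK^\vee\otimes\omega_Y$ is the $(s-r)$-th power of the Pl\"ucker bundle. It is a subcomplex and it is globally generated, so the image of $\alpha$ generates $\mathcal N$.

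Let $q=p^e$. For the generic matrix, the surjection $\Fr^{e*}\cO_{W_0}\to\cO_{W_0}$ gives a morphism $\Fr^{e*}\cK\to\cK$ in the derived category, which we pull back to $Y$. In terms of local equations $g_1,\ldots,g_{ks}$ of $W_A$, it multiplies the $i$-th Koszul generator by $g_i^{q-1}$. Its adjoint $\cK\to\Fr^e_*\cK$ is compatible with the Frobenius of $Y$, so it induces the Frobenius of $Z_A$ through (\ref{eq_push}). By duality, $\alpha$ intertwines the trace map $\Fr^e_*\omega_{Z_A}\to\omega_{Z_A}$ with the map
$$\psi_e\colon\Fr^e_*\mathcal N\to\mathcal N,\qquad\text{given locally by}\quad z\mapsto{\rm Tr}^e\big((g_1\cdots g_{ks})^{q-1}z\big).$$

If $Z_A$ is $F$-injective, then its trace maps are surjective. The image of $\psi_e$ then contains the image of $\alpha$, so $\psi_e$ is surjective. This means that $(g_1\cdots g_{ks})^{q-1}\notin\mathfrak m_y^{[q]}$ for all $q$ and all $y\in W_A$. Since the $F$-pure threshold is at most the height, the $g_i$ form a regular sequence, and $W_A$ is $F$-pure by Fedder's criterion \cite{Fed}.

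If $Z_A$ is $F$-rational, choose a function $z$ that vanishes on its singular locus but on none of its components. For some $e$, the trace map of $Z_A$ remains surjective after premultiplication by $z$. As above, the same then holds for $\psi_e$. Since $W_A$ is smooth where $z\neq0$, it is strongly $F$-regular by \cite[Theorem~3.3]{HH}.
\end{proof}

\begin{rmk}
The converse of the first assertion in Proposition~\ref{prop_charp} is false. Let $A$ be a $3\times3$ matrix of linear forms on $\A^3$ whose determinant defines a smooth supersingular cubic curve, and let $k=1$. Then $Z_A$ is not $F$-injective. On the other hand, $W_A$ is the union of the blow-up of $Z_A$ at the origin with $\{0\}\times\P^2$. These meet with normal crossings, so $W_A$ is $F$-pure.
\end{rmk}

\section{Rectangular configuration matrices}\label{sec_conf}

Fix nonzero vectors $v_1,\ldots,v_n\in\C^s$ and nonzero linear forms $u_1,\ldots,u_n$ on $\C^r$, with $s\geq r$. On $X=\A^n$, consider the matrix
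$$A=\sum_{e=1}^n x_e\,v_e\otimes u_e,$$
and take $k=1$, so that $Z_A$ is defined by the maximal minors. When $r=s$ and $v_e=u_e^T$, this is the matrix of a configuration hypersurface.

For $S\subseteq\{1,\ldots,n\}$, let $\rho(S)$ be the rank of $\{u_e\mid e\in S\}$, let $\rho'(S)$ be the rank of $\{v_e\mid e\notin S\}$, and put
$$\delta(S)=\rho(S)+\rho'(S)-s.$$

\begin{cor}\label{cor_conf}
The scheme $Z_A$ has pure codimension $s-r+1$ if and only if $\delta(S)\geq0$ for every $S$ with $\rho(S)<r$. In this case $Z_A$ has Du Bois singularities, and it has rational singularities if and only if $\delta(S)>0$ for every nonempty $S$ with $\rho(S)<r$.
\end{cor}

\begin{proof}
Suppose first that $\rho(S)<r$ and $\delta(S)<0$. The matrix $A$ maps the nonzero space $\bigcap_{e\in S}\ker(u_e)$, of dimension $r-\rho(S)$, into a fixed space of dimension $\rho'(S)$. The locus where this restriction is not injective contains the origin and has codimension at most $\max\{0,\rho'(S)-r+\rho(S)+1\}\leq s-r$. This locus lies in $Z_A$, so $Z_A$ does not have the expected codimension.

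Assume from now on that $\delta(S)\geq0$ whenever $\rho(S)<r$. Given $m\geq1$ and an arc $y$ in $\P^{r-1}$, put $S_j=\{e\mid\ord u_e(y)\geq j\}$ for $1\leq j\leq m$. Note that $\rho(S_j)<r$. The arcs $y$ with given $S_1,\ldots,S_m$ form a set of codimension at least $\sum_j\rho(S_j)$. For a fixed $y$, the linear map $x\mapsto\sum_ex_eu_e(y)v_e$, taken modulo $t^m$, has image
$$\bigoplus_{j=1}^m t^{j-1}\cdot{\rm span}\{v_e\mid e\notin S_j\},$$
of dimension $\sum_j\rho'(S_j)$. Hence a cylinder $C'$ of order $m$ along $W_A$, whose general arc has type $(S_1,\ldots,S_m)$, satisfies
\begin{equation}\label{eq_conf}
\codim(C')\geq sm+\sum_{j=1}^m\delta(S_j).
\end{equation}
Therefore $\lct(Y,W_A)=s$, and Theorem~\ref{thm_det} shows that $Z_A$ has the expected codimension and Du Bois singularities.

Since $\delta(\emptyset)\geq0$, the $v_e$ span $\C^s$. Thus $W_A$ is a vector bundle over the open subset of $\P^{r-1}$ where no $u_e$ vanishes. Suppose that $\delta(S)>0$ for all nonempty $S$ with $\rho(S)<r$. If $S_1\neq\emptyset$, then $\codim(C')>sm$ by (\ref{eq_conf}). If $S_1=\emptyset$, then the center of $C'$ meets the smooth locus of $W_A$, and the same strict inequality holds unless this center is a component. By Theorem~\ref{thm_suff}, $W_A$ has rational singularities, and so does $Z_A$ by Theorem~\ref{thm_det}.

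Conversely, suppose that $\delta(S)=0$ for some nonempty $S$ with $\rho(S)<r$. The part of $W_A$ on which $u_e(y)=0$ for all $e\in S$ has codimension at most $s$ in $Y$, so it contains a second component of $W_A$. Every component meets $\{0\}\times\P^{r-1}\subseteq W_A$, so $W_A$ is connected. It is therefore not normal, and by Theorem~\ref{thm_det} the singularities of $Z_A$ are not rational.
\end{proof}

\begin{rmk}
For a configuration hypersurface, $\delta$ is the connectivity function of the configuration matroid. Corollary~\ref{cor_conf} then says that the hypersurface has rational singularities when the matroid is connected. This is a case of the theorem on square-free polynomials in \cite{BMW}, which is the input for the corresponding application in \cite{BM}. The proof above does not use that theorem. For related results on subvarieties of multiplicity-free type, including certain determinantal varieties, see \cite{Lar}.
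\end{rmk}

\end{document}
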